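# Hypergeometric weights form Nikishin systems of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima and Loureiro proved that two contiguous Tricomi weights form a Nikishin system, so that their multiple orthogonal polynomials exist for all multi-indices. We prove both conclusions for any number of weights whose moments are ratios of products of gamma functions, and we give the generating measures explicitly. The family includes the Meijer G-weights of products of Ginibre matrices. We also determine exactly when these weights form a strictly totally positive kernel.

## 1. Introduction and results

### 1.1 The weights

Fix $r\ge2$, real numbers $a_1,\dots,a_r$, and $b_i\in(a_i,\infty]$. Let $q$ be the number of finite $b_i$. Put $L=1$ if $q=r$ and $L=\infty$ otherwise. Extend the parameters to all $i\in\mathbb Z$ by $a_{i+r}=a_i+1$ and $b_{i+r}=b_i+1$. Set

$$f_i(x)=\frac{x^{a_i}(1-x)_+^{b_i-a_i-1}}{\Gamma(b_i-a_i)}\quad(b_i<\infty),\qquad f_i(x)=x^{a_i}e^{-x}\quad(b_i=\infty).$$

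For $n\in\mathbb Z$, let $w_n$ be the Mellin convolution $f_{n+1}*\dots*f_{n+r}$. It is a Meijer function $G^{r,0}_{q,r}$, positive on $(0,L)$, and

$$\hat w_n(s)=\int_0^L x^{s-1}w_n(x)\,dx=\prod_{i=n+1}^{n+r}\frac{\Gamma(s+a_i)}{\Gamma(s+b_i)},\qquad \frac{\hat w_n}{\hat w_{n-1}}=\frac{s+a_n}{s+b_n},\qquad w_{n+r}=xw_n. \tag{1}$$

Throughout, **a factor containing an infinite $b_i$ is replaced by 1**. Our system of weights is $\mathbf w=(w_0,\dots,w_{r-1})^{\mathsf T}$, and our hypothesis is

$$a_j<b_k\quad\text{for all integers } j\le k. \tag{H}$$

For $1\le j,k\le r$ this says that $b_k>a_j$ if $j\le k$, and $b_k>a_j-1$ if $j>k$. It holds whenever $\max(a_1,\dots,a_r)<\min(b_1,\dots,b_r)$, and it is vacuous if $q=0$.

Weights $(u_1,\dots,u_r)$ on $(0,L)$, with $u_1>0$, form a *Nikishin system* if there are positive densities $\rho_2,\dots,\rho_r$ on $(0,\infty)$ such that

$$u_j(x)=u_1(x)\int_{(0,\infty)^{j-1}}\frac{\rho_2(t_2)\cdots\rho_j(t_j)\,dt_2\cdots dt_j}{(x+t_2)(t_2+t_3)\cdots(t_{j-1}+t_j)},\qquad 2\le j\le r. \tag{2}$$

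Up to signs, this is the usual definition, with generating measures alternately on the positive and negative half-lines. We require only that these integrals converge.

The weights form a Nikishin system *up to constants* if (2) holds after adding to each $u_j$ a constant linear combination of its predecessors. Such constants already occur for $r=q=2$ [14].

The weights form an *AT system* for a multi-index $(n_1,\dots,n_r)$ if the functions $x^ku_j$, $0\le k<n_j$, form a Chebyshev system. They are *perfect* if every multi-index is normal.

### 1.2 Previous results

For **two weights**, the Nikishin property is known in all three cases:

- $q=0$: Van Assche and Yakubovich [19], for Macdonald weights.
- $q=1$: Lima and Loureiro [13, Theorem 2.1], for the pair $e^{-x}x^aU(c,a-b+1;x)$ and $e^{-x}x^aU(c+1,a-b+1;x)$ with $a,b>-1$ and $c>\max(0,a-b)$.
- $q=2$: Lima and Loureiro [14], for Gauss hypergeometric weights.

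For **general $r$**, the polynomials on the step line were studied by Kuijlaars and Zhang [10] for $q=0$, and by Sokal [18] and Lima [12] in general. Inequalities of the type (H) appear in [12] as positivity conditions for branched continued fractions.

Wolfs [20] treated *near-diagonal* multi-indices, those with $|n_i-n_j|\le1$. For $q=r$ he proved the AT property in that range under conditions that include $b_j-a_j\in\mathbb Z_{\ge0}\cup(|\vec n|-1,\infty)$ for all $j$. The restriction arises because a beta kernel with non-integer exponent is not totally positive. The recent mixed-type extension by Mañas [16] is also confined to the near-diagonal range.

To my knowledge, neither the Nikishin property nor perfectness has been established for this family when $r\ge3$, apart from degenerate cases such as Jacobi–Piñeiro weights. Nikishin systems of higher order have been obtained from recurrences with constant or periodic coefficients [1, 2].

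### 1.3 New results

Let $T$ be an invertible, totally nonnegative $r\times r$ matrix. The main case is the identity. Put $\mathbf v=(v_0,\dots,v_{r-1})^{\mathsf T}=T\mathbf w$ and $v_{n+r}=xv_n$. These functions continue analytically to $0<|z|<L$ on the Riemann surface of the logarithm.

Let $\gamma=\sum_{i=1}^r(b_i-a_i)-1$ if $q=r$, and $\gamma=0$ otherwise. For a set $I$ of $m$ integers, listed increasingly, put $\psi_k=(2k-m-1)\pi$ and

$$D_I(z)=\det\big[v_n(ze^{\mathrm i\psi_k})\big]_{n\in I,\;1\le k\le m},\qquad F_I(z)=\frac{D_I(z)}{(2\mathrm i)^{m(m-1)/2}\,(1+(-1)^mz)^{\gamma}},$$

with $D_\emptyset=1$. Let $J_m=\{r-m,\dots,r-1\}$ and $\tau_m=F_{J_m}$.

**Theorem A (Nikishin property).** *Assume* (H) *and one of the following:*

*(a) $T$ is the identity, and $a_j<a_i+1$ for $1\le i<j\le r$;*

*(b) for every $m$, all $m\times m$ minors in the last $m$ rows of $T$ are positive.*

*Then $(v_{r-1},\dots,v_0)$ is a Nikishin system up to constants, with generating densities*

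$$\rho_{m+1}(t)=\frac{\tau_{m-1}(t)\,\tau_{m+1}(t)}{\pi\,|\tau_m(te^{\mathrm i\pi})|^2},\qquad t>0,\quad 1\le m\le r-1. \tag{3}$$

*In case (a) with $q=0$, no constants are needed.*

Pascal's matrix $\big[\binom ji\big]_{j,i=0}^{r-1}$ satisfies (b). So under (H) alone, the span of the weights always has a Nikishin basis. For $q=0$ we may order the parameters decreasingly. Then (a) gives an explicit Nikishin basis for the span of the Kuijlaars–Zhang weights, for any number of Ginibre factors.

**Theorem B (total positivity and perfectness).** *Condition* (H) *is necessary and sufficient for*

$$\det[w_{n_i}(x_j)]_{i,j=1}^k>0\quad\text{for all }k,\quad n_1<\dots<n_k,\quad 0<x_1<\dots<x_k<L. \tag{4}$$

*Under* (H)*, the $v_n$ also satisfy (4), so $\mathbf v$ is an AT system for every multi-index. If moreover $a_1,\dots,a_r>-1$, then $\mathbf v$ is perfect, and all zeros of its type II polynomials are simple and lie in $(0,L)$.*

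Theorem B is proved directly. It does not use the perfectness theorem for Nikishin systems [4], so no moment conditions on (3) are needed.

Let $\mathcal B$ be the class of zero-free holomorphic functions on $\mathbb C\setminus(-\infty,0]$ that are positive on $(0,\infty)$ and satisfy $0\le\arg f(z)\le\arg z$ for $\operatorname{Im}z>0$. These are the nonzero complete Bernstein functions. Each $f\in\mathcal B$ is nondecreasing on $(0,\infty)$, and

$$\frac1{f(z)}=c+\int_{[0,\infty)}\frac{d\nu(t)}{z+t} \tag{5}$$

with $c\ge0$ and $\nu\ge0$ [17, Theorems 6.2 and 7.3]. We abbreviate $K\cup\{i\}$ to $Ki$.

**Theorem C (zero-free determinants).** *Assume* (H)*. For nonempty $I\subseteq\{0,\dots,r-1\}$, the function $F_I$ is holomorphic in $|\arg z|<2\pi$, positive on $(0,\infty)$, and zero-free in $|\arg z|\le\pi$. If $K\subset\{0,\dots,r-1\}$ and $i<j$ lie in its complement, then $F_{Kj}/F_{Ki}\in\mathcal B$.*

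**Corollary D.** *Let $\max(a_1,\dots,a_r)<b_1<\dots<b_r\le\infty$, and let $W_k$ have Mellin transform $\hat w_0(s)/(s+b_k)$. Then $(W_r,\dots,W_1)$ is a Nikishin system up to constants, and an AT system for every multi-index.*

For $b_r<\infty$ these are the Jacobi-like weights of [20]. The Nikishin theorem of [13] is the case $r=2$, $(a_1,a_2,b_1,b_2)=(a,b,b+c,\infty)$. There the constant vanishes because $W_1/W_2\to0$ at infinity.

We do not claim that (H) is necessary for perfectness or for the Nikishin property.

**Method and credit.** We identify the span of $m$ consecutive branches of $\mathbf w$ as the recessive subspace of a contiguous recurrence, in the spirit of Pincherle, Poincaré and Perron. The backward steps of this recurrence are essentially the "curls" of Lam and Pylyavskyy [11]. They do not increase a certain angular variation, by a discrete version of the complex Rolle inequality of Voorhoeve and Khovanskii–Yakovenko [8]. This controls all the Plücker coordinates at once. Identity (13) below is of the quantum Wronskian type familiar from [3].

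## 2. Preliminaries

### 2.1 Integral representations and the differential system

We use the standard representation of $G^{r,0}_{q,r}$ (see [7] and [15, Ch. V]):

$$w_n(z)=\frac1{2\pi\mathrm i}\int_{\mathcal L}\hat w_n(s)z^{-s}\,ds,\qquad 0<|z|<L,\quad \arg z\in\mathbb R. \tag{6}$$

Here $\mathcal L$ is the positively oriented boundary of a half-strip $\{\operatorname{Re}s\le s_0,\ |\operatorname{Im}s|\le1\}$ enclosing all the poles. Write $s\in\mathcal L$ as $s'-k$, with $k\in\mathbb Z_{\ge0}$ and $s'$ in a fixed compact part of $\mathcal L$. The functional equation of $\Gamma$ gives

$$|\hat w_n(s)|\le C(k+1)^C\,k!^{\,q-r}. \tag{7}$$

With $\theta=z\,d/dz$, relation (1) becomes $(b_n-\theta)w_n=(a_n-\theta)w_{n-1}$.

If $q<r$, iterating this relation up to the next infinite $b_i$ expresses $\theta w_n$ through $w_n,\dots,w_{n+r}$. So $\mathbf w$ solves a first-order linear system whose only finite singularity is $0$.

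If $q=r$, summing over a period gives

$$(z-1)\theta w_n=(b_nz-a_{n+1})w_n+\sum_{i=n+1}^{n+r-1}(b_i-a_{i+1})w_i. \tag{8}$$

This system has, in addition, at most a simple pole at $z=1$. Since $b_i-a_{i+1}$ is $r$-periodic, all rows of the residue matrix are equal. Hence the image of the residue lies in the span of $(1,\dots,1)^{\mathsf T}$.

Still for $q=r$, the convolution defining $w_n$ reads, for $\operatorname{Re}\xi>0$,

$$w_n(e^{-\xi})=\xi^{r-1}\int_{\Delta}\ \prod_{i=n+1}^{n+r}\frac{e^{-a_i\xi t_i}(1-e^{-\xi t_i})^{b_i-a_i-1}}{\Gamma(b_i-a_i)}\,dt, \tag{9}$$

where $\Delta=\{t_i\ge0,\ \sum t_i=1\}$. Extract the factors $(\xi t_i)^{b_i-a_i-1}$ and use Dirichlet's integral. This shows that on the principal branch

$$\mathbf w(z)=(1-z)^\gamma\,\mathbf h(z),\qquad \mathbf h\text{ holomorphic at }1,\qquad \mathbf h(1)=\frac{(1,\dots,1)^{\mathsf T}}{\Gamma(\gamma+1)}. \tag{10}$$

### 2.2 A determinant

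Fix $n$ and $k\ge0$. For $0\le i\le k$ we have $\hat w_{n+i}=p_i\,\hat g$, where

$$\hat g(s)=\frac{\hat w_n(s)}{\prod_{j=1}^k(s+b_{n+j})},\qquad p_i(s)=\prod_{j=1}^{i}(s+a_{n+j})\prod_{j=i+1}^{k}(s+b_{n+j}).$$

By [9, Lemma 3],

$$\det[p_i(s_l)]_{i,l=0}^k=\prod_{l<l'}(s_{l'}-s_l)\prod_{n<i\le j\le n+k}(b_j-a_i). \tag{11}$$

The case of infinite $b_j$ follows by rescaling and taking a limit. Under (H), the $p_i$ are therefore a basis of the polynomials of degree at most $k$. In particular, the $w_n$ are linearly independent.

### 2.3 Behaviour at the origin

**Lemma 1.** *Assume* (H)*, let $T$ be the identity, and let $1\le m\le r$. Let $e(n,m)$ be the sum of the $m$ smallest of $a_{n+1},\dots,a_{n+r}$. There are a polynomial $p\ne0$ and $\delta>0$ such that*

$$D_{\{n,\dots,n+m-1\}}(x)=x^{e(n,m)}\big(p(\log x)+O(x^\delta)\big),\qquad x\to0^+.$$

*Proof.* Apply §2.2 with $k=m-1$, and define $g$ from $\hat g$ as in (6). Then $w_{n+i}=p_i(-\theta)g$. So the determinant is a nonzero constant times the $\theta$-Wronskian of the $m$ functions $g(xe^{\mathrm i\psi_l})$.

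Let $\alpha_1\le\dots\le\alpha_r$ be the numbers $a_{n+1},\dots,a_{n+r}$ in increasing order. For $1\le k\le m$, the function

$$P_k(s)=e^{\mathrm i\pi(m-k)s}\prod_{l<k}\sin\pi(s+\alpha_l)$$

is a linear combination of the $e^{-\mathrm i\psi_ls}$. Hence the function $g_k$ obtained from $\hat gP_k$ as in (6) is a linear combination of the $g(xe^{\mathrm i\psi_l})$. By the reflection formula,

$$\hat gP_k=\frac{\pi^{k-1}e^{\mathrm i\pi(m-k)s}\prod_{l\ge k}\Gamma(s+\alpha_l)}{\prod_{l<k}\Gamma(1-s-\alpha_l)\ \prod_{i=n+m}^{n+m+r-1}\Gamma(s+b_i)}.$$

By (H), each $b_i$ here exceeds $\max(a_{n+1},\dots,a_{n+m})$, which is at least $\alpha_m$. So all gamma functions in the denominator have positive arguments at $s=-\alpha_k$. The rightmost pole is therefore $-\alpha_k$, and its order is $o_k=\#\{l\ge k:\alpha_l=\alpha_k\}$.

Moving the contour past this pole gives, for some $\delta>0$,

$$g_k(x)=x^{\alpha_k}\tilde p_k(\log x)+O(x^{\alpha_k+2\delta}),\qquad \deg\tilde p_k=o_k-1,$$

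and $\theta$ may be applied to this expansion. The pairs $(\alpha_k,o_k)$ are distinct, so the leading terms are linearly independent. Their Wronskian is thus $x^{e(n,m)}$ times a nonzero polynomial in $\log x$. Finally, the Wronskian of the $g_k$ is a constant multiple of our determinant, and the constant must be nonzero. ∎

**Lemma 2.** *Assume* (H)*. At every point with $0<|z|<L$, any $r$ consecutive branches $\mathbf v(ze^{2\pi\mathrm ik})$ are linearly independent. Moreover, $D_I\not\equiv0$ for every $I\subseteq\{0,\dots,r-1\}$.*

*Proof.* By Lemma 1, $D_{\{0,\dots,r-1\}}\not\equiv0$. The branches solve one linear system that is nonsingular in $0<|z|<L$, which gives the first claim.

Let $\sigma$ be the automorphism $z\mapsto ze^{2\pi\mathrm i}$ of the field of meromorphic functions on this part of the logarithmic surface. Let $\mathbf v_I=(v_n)_{n\in I}$. If $D_I\equiv0$, then some $\sigma^l\mathbf v_I$ with $l<|I|$ lies in the span, over this field, of $\mathbf v_I,\dots,\sigma^{l-1}\mathbf v_I$. That span is $\sigma$-invariant and has dimension less than $|I|$. So the rows indexed by $I$ in $[\sigma^k\mathbf v]_{k=0}^{r-1}$ are dependent, a contradiction. ∎

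### 2.4 Confluence

**Lemma 3.** *Assume* (H) *and $\kappa=r-q>0$. Replace each infinite $b_i$, $1\le i\le r$, by a large number $\Lambda$, and call the resulting weights $w_n^\Lambda$. They satisfy* (H)*, and there are constants $C_n(\Lambda)>0$ such that*

$$C_n(\Lambda)\,w_n^\Lambda(z/\Lambda^\kappa)\to w_n(z)\qquad(\Lambda\to\infty)$$

*at every point of the logarithmic surface.*

*Proof.* Condition (H) is clear for large $\Lambda$. For a suitable $C_n(\Lambda)$, the left side is (6) with $\kappa$ extra factors of the form $\Gamma(\Lambda+c)\Lambda^s/\Gamma(\Lambda+c+s)$, where each $c$ is a fixed integer.

Each such factor tends to $1$. For $s=s'-k$ and $\Lambda\ge\Lambda_0$, its modulus is at most $C\prod_{l=1}^k\big(1+(l+C)/\Lambda_0\big)$. By (7) and the ratio test, dominated convergence applies once $\Lambda_0$ is large and $\Lambda_0^\kappa>|z|$. ∎

## 3. Angular variation

For $\lambda\ne0$, let $Q_\lambda$ be the space of complex sequences $(y_n)_{n\in\mathbb Z}$ with $y_{n+r}=\lambda y_n$. We identify it with $\mathbb C^r$ through $(y_0,\dots,y_{r-1})$. Let $(Sy)_n=y_{n+1}$.

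Write $\angle(\cdot,\cdot)\in[0,\pi]$ for the unoriented angle between two nonzero complex numbers. For $y\in Q_\lambda$ without zero entries, put

$$N(y)=\sum_{n=0}^{r-1}\angle(y_n,y_{n+1}).$$

A *filling* of a general $y\in Q_\lambda$ is a zero-free element of $Q_\lambda$ that agrees with $y$ wherever $y_n\neq0$. Define $N(y)$ as the maximum of $N$ over all fillings. Since $N$ depends continuously on the directions of the entries, $N(y)=\limsup N(y')$ as $y'\to y$ through any dense set of zero-free vectors.

**Lemma 4.**

*(a) For termwise products, $N(yy')\le N(y)+N(y')$.*

*(b) $N$ is not increased by $(1-S)^{-1}$, where $\lambda\ne1$, nor by any invertible totally nonnegative $r\times r$ matrix.*

*Proof.* (a) This is clear for zero-free sequences, and every filling of a product is a product of fillings.

(b) By the limsup description, we may assume that the vector and its image are zero-free.

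Let $\eta_n=y_{n+1}-y_n$. Since $y_{n+1}=y_n+\eta_n$ lies between the directions of $y_n$ and $\eta_n$,

$$\angle(y_n,y_{n+1})=\angle(y_n,\eta_n)-\angle(y_{n+1},\eta_n)\le\angle(y_n,\eta_n)-\angle(y_{n+1},\eta_{n+1})+\angle(\eta_n,\eta_{n+1}).$$

Summing over a period gives $N(y)\le N((1-S)y)$.

By the Loewner–Whitney theorem [5], an invertible totally nonnegative matrix is a product of positive diagonal matrices and elementary moves $y_j\mapsto y_j+ty_{j\pm1}$ with $t>0$. Positive diagonal matrices preserve $N$. For $y_j'=y_j+ty_{j+1}$ we have

$$\angle(y_{j-1},y_j')+\angle(y_j',y_{j+1})\le\angle(y_{j-1},y_j)+\angle(y_j,y_j')+\angle(y_j',y_{j+1})=\angle(y_{j-1},y_j)+\angle(y_j,y_{j+1}).$$

The other move is symmetric. ∎

Now fix $1\le m\le r-1$. For $|\arg z|<\pi$ put $\lambda=(-1)^{m-1}z$ and

$$V(z)=\operatorname{span}\big\{(z^{n/r}e^{\mathrm in\psi_k/r})_{n\in\mathbb Z}:1\le k\le m\big\}\subset Q_\lambda .$$

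When $\phi=\arg z\in(0,\pi)$, call an $m$-dimensional subspace $E\subset Q_\lambda$ *slow* if

$$N(y)\le(m-1)\pi+\phi\quad\text{for all nonzero }y\in E.$$

Denote the Plücker coordinates of $E$ by $E_I$, where $I\subset\{0,\dots,r-1\}$ and $|I|=m$.

**Lemma 5.** *Let $0<\phi<\pi$.*

*(a) $V(z)$ is slow.*

*(b) If $E$ is slow, then all $E_I$ are nonzero, and $0\le\arg(E_{Kj}/E_{Ki})\le\phi$ whenever $|K|=m-1$ and $i<j$ lie outside $K$.*

*Proof.* (a) Put $\omega=e^{\mathrm i\pi/r}$. A nonzero element of $V(z)$ is $z^{n/r}$ times a binary form of degree $m-1$ in $\omega^n$ and $\omega^{-n}$. It therefore factors as

$$y_n=c\,z^{n/r}\prod_{l=1}^{m-1}(\alpha_l\omega^n+\beta_l\omega^{-n}).$$

The sequence $c\,z^{n/r}$ has $N=\phi$. Each other factor is the image of $(\omega^n)\in Q_{-1}$ under a nonzero real-linear map of the plane.

If that map is invertible, the factor turns monotonically through the angle $\pi$ in one period, so $N=\pi$. If it has rank one, the factor is a multiple of $\sin(\pi n/r+c')$ with $c'$ real, and every filling has $N=\pi$. Now apply Lemma 4(a).

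(b) Let $y\in E$ be any nonzero vector vanishing on $K$. Form $\tilde y$ by deleting the entries indexed by $K+r\mathbb Z$ and switching the overall sign after each deletion. The sequence $\tilde y$ has period length $r-m+1\ge2$ and multiplier $(-1)^{m-1}\lambda=z$. We compute $N(\tilde y)$ over this period.

Any filling of $\tilde y$ gives a filling of $y$ in which each deleted entry is the negative of its predecessor. Hence $N(y)\ge(m-1)\pi+N(\tilde y)$, and so

$$N(\tilde y)\le\phi<\pi .$$

It follows that $\tilde y$ has no zero entry, since such an entry could be filled with the negative of its predecessor. Thus no nonzero vector of $E$ vanishes on $Kj$, which means $E_{Kj}\ne0$. By Cramer's rule, the entries of $\tilde y$ in one period are proportional to the numbers $E_{Kj}$, $j\notin K$.

Consider the principal arguments of the successive quotients of $\tilde y$ over one period. Their sum is congruent to $\phi$ modulo $2\pi$, and their absolute values sum to at most $\phi$. So they are all nonnegative and their sum is $\phi$. ∎

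## 4. The recessive subspace

In this section $q=r$ and (H) holds.

For $d\ge0$, let $w_n^{(d)}$ be the weights with parameters $(a_i,b_{i+d})_{i\in\mathbb Z}$, and put $y_n^{(d)}=d!\,r^{-d}w_n^{(d)}$. By (1),

$$\hat w_n^{(d)}=(s+b_{n+1+d})\,\hat w_n^{(d+1)},\qquad \hat w_{n+1}^{(d)}=(s+a_{n+1})\,\hat w_n^{(d+1)}.$$

Subtracting gives

$$y_n^{(d)}-y_{n+1}^{(d)}=c_{n,d}\,y_n^{(d+1)},\qquad c_{n,d}=\frac{r\,(b_{n+1+d}-a_{n+1})}{d+1}. \tag{12}$$

The $c_{n,d}$ are positive by (H). They are $r$-periodic in $n$ and tend to $1$ as $d\to\infty$.

Fix $1\le m\le r-1$. On $Q_\lambda$, with $\lambda=(-1)^{m-1}z\ne1$, define

$$A_d=\operatorname{diag}(c_{n,d})^{-1}(1-S),\qquad \Pi_d=A_{d-1}\cdots A_0,\qquad E^{(d)}(z)=\Pi_d^{-1}V(z).$$

For $0<x<1$, let $E(x)$ be the span of the $m$ vectors $\mathbf w(xe^{\mathrm i\psi_k})$. It has dimension $m$ by Lemma 2.

**Proposition 6.** *There is $x_0\in[0,1)$ such that $E^{(d)}(x)\to E(x)$ in the Grassmannian for every $x\in(x_0,1)$. For $m=1$ one can take $x_0=0$.*

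*Proof.* **Growth of the branches.** Put

$$\mu(\xi)=\max_{t\in\Delta}\ \prod_i|1-e^{-\xi t_i}|^{1/r}.$$

This function is continuous on $\mathbb C$. Passing from $d=0$ to $d=r\ell$ multiplies the integrand of (9) by $\prod_i(1-e^{-\xi t_i})^\ell/(b_i-a_i)_\ell$. By Stirling's formula, $(r\ell)!\,r^{-r\ell}/\prod_i(b_i-a_i)_\ell$ grows at most polynomially. The $A_d$ are bounded, so

$$\limsup_{d\to\infty}\|y^{(d)}(e^{-\xi})\|^{1/d}\le\mu(\xi),\qquad\operatorname{Re}\xi>0 .$$

**A spectral gap.** The eigenvectors of $1-S$ on $Q_\lambda$ are the sequences $(\zeta^n)$ with $\zeta^r=\lambda$, and the eigenvalues are $1-\zeta$. Put

$$\beta_\pm(x)=\big|1-x^{1/r}e^{\mathrm i\pi(m\pm1)/r}\big|,\qquad \mu_*(x)=\max_k\mu(-\log x-\mathrm i\psi_k).$$

The eigenvalues on $V=V(x)$ have modulus at most $\beta_-$. The remaining eigenvectors span a complement $V'$, on which the eigenvalues have modulus at least $\beta_+>\beta_-$.

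We claim that $\mu_*<\beta_+$ on the stated interval. For $m=1$, the AM–GM inequality and the concavity of $1-e^{-t}$ give $\mu_*\le1-x^{1/r}=\beta_-$ on all of $(0,1)$.

For general $m$, the concave function $\sin\min(t,\pi/2)$ majorises $|\sin t|$ on $[0,\infty)$. The same argument then gives $\mu(-\mathrm i\psi)\le2\sin(|\psi|/2r)$ for $|\psi|\le\pi r$. Hence $\mu_*(1)\le\beta_-(1)<\beta_+(1)$, and the claim follows by continuity.

**Convergence.** Fix such an $x$, and use the maximum norm in the eigenbasis. Write $y=y'+y''$ with $y'\in V$ and $y''\in V'$. Choose $\varepsilon>0$ and $d_0$ such that

$$\max(\beta_-,\mu_*)+\varepsilon<\beta_+-\varepsilon,\qquad \|A_d-(1-S)\|\le\varepsilon\quad(d\ge d_0).$$

Let $\mathcal C=\{y:\|y''\|\ge\|y'\|\}$. For $d\ge d_0$,

$$\|(A_dy)'\|\le(\beta_-+\varepsilon)\|y\|\ \text{ for all }y,\qquad \|(A_dy)''\|\ge(\beta_+-\varepsilon)\|y\|\ \text{ for }y\in\mathcal C.$$

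So $A_d$ maps $\mathcal C$ into itself and multiplies norms there by at least $\beta_+-\varepsilon$.

Let $Z$ be the subspace of those $y$ with $\|\Pi_dy\|=o((\beta_+-\varepsilon)^d)$. Then $\Pi_{d_0}Z$ meets $V'\subset\mathcal C$ only in $0$, so $\dim Z\le m$. By (12) and the growth estimate, $E(x)\subseteq Z$. Hence $Z=E(x)$.

Let $y\in E^{(d_1)}(x)$ be a unit vector, with $d_1\ge d_0$. Since $\Pi_{d_1}y\in V\setminus\{0\}$, we have $\Pi_dy\notin\mathcal C$ for all $d_0\le d\le d_1$. In this range, therefore,

$$\|\Pi_dy\|\le\|\Pi_{d_0}\|\,(\beta_-+\varepsilon)^{d-d_0}.$$

So every limit of such vectors as $d_1\to\infty$ lies in $Z$. Every subsequential limit of $E^{(d)}(x)$ thus equals $E(x)$, and compactness of the Grassmannian finishes the proof. ∎

## 5. Proof of Theorem B

**Necessity.** Assume (4). The kernel $x^s$ is strictly totally positive, so Andréief's identity gives $\det[\hat w_{n+i}(s_l)]_{i,l=0}^k>0$ for large $s_0<\dots<s_k$. By (11),

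$$\prod_{n<i\le j\le n+k}(b_j-a_i)>0\quad\text{for all }n\text{ and }k.$$

Induction on $j-i$ gives (H).

**Nonnegativity.** Assume (H), and first let $q=r$. Take $m=1$ and $0<x<1$ in §4. On $Q_x$ we have

$$(A_d^{-1}y)_n=\sum_{l\ge n}c_{l,d}\,y_l ,$$

and the series converges absolutely. The infinite matrix $[c_{l,d}\mathbf 1_{l\ge n}]_{n,l}$ is totally nonnegative and independent of $x$. The kernel $(l,x)\mapsto x^{l/r}$ is totally positive. By the Cauchy–Binet formula,

$$\varphi_n^{(d)}(x)=\big(\Pi_d^{-1}(x^{l/r})_{l}\big)_n$$

is a totally nonnegative kernel in $(n,x)$ with positive entries. Proposition 6 gives $\varphi_n^{(d)}/\varphi_0^{(d)}\to w_n/w_0$ on $(0,1)$. So the determinants in (4) are nonnegative.

Lemma 3 extends this to $q<r$. It also extends to the $v_n$, which arise from the $w_n$ through the totally nonnegative block-diagonal matrix with blocks $T$.

**Strictness.** The $v_n$ are positive, real analytic and linearly independent. Let $f$ be a nontrivial real combination of $v_{n_1},\dots,v_{n_k}$.

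First, $f$ has at most $k-1$ sign changes. Otherwise it alternates strictly at some points $x_0<\dots<x_k$. By analyticity and independence, we may perturb these points so that all $k\times k$ minors of $[v_{n_i}(x_j)]$ are nonzero, hence positive. Adjoin the row $(f(x_j))_j$. The resulting determinant is zero, yet all terms in its expansion along that row have the same strict sign. This is a contradiction.

Now suppose that $f$ has $k$ distinct zeros, of which $p$ are sign changes. For small $\varepsilon>0$, one of $f\pm\varepsilon v_{n_1}$ has at least $p+2\lceil(k-p)/2\rceil\ge k$ sign changes. This is impossible, so the determinants are strictly positive.

Finally, $x^kv_j=v_{j+kr}$, which gives the AT property for every multi-index. If $a_1,\dots,a_r>-1$, all moments are finite. Normality and the statement on zeros are then standard properties of AT systems [6, §23.1]. ∎

## 6. Proof of Theorem C

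### Step 1. The ratios lie in $\mathcal B$

We use the following closure property. If $f_d\in\mathcal B$ converge pointwise on an interval to a finite, nonzero limit, then the limit extends to a member of $\mathcal B$. Indeed, the functions $\log f_d$ have imaginary parts bounded by $\pi$ and converge at a point. They are therefore locally bounded, and Vitali's theorem applies.

Let $q=r$ and $m=|K|+1$. For $\operatorname{Im}z>0$, the subspace $TE^{(d)}(z)$ is slow by Lemmas 4(b) and 5(a). By Lemma 5(b), the function

$$f_d(z)=\frac{(TE^{(d)}(z))_{Kj}}{(TE^{(d)}(z))_{Ki}}$$

is finite and nonzero there, and $0\le\arg f_d(z)\le\arg z$.

This function is rational in $z^{1/r}$. It is real on the positive axis, because $V(x)$ is invariant under conjugation and $T\Pi_d^{-1}$ is real there. The bound on the argument excludes zeros, poles and negative values on that axis. So $f_d\in\mathcal B$.

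By Lemma 2 and Proposition 6, $f_d\to D_{Kj}/D_{Ki}$ on some interval where neither determinant vanishes. Hence $D_{Kj}/D_{Ki}=F_{Kj}/F_{Ki}$ extends to a member of $\mathcal B$.

For $q<r$, apply this result to $T\operatorname{diag}(C_n(\Lambda))\,\mathbf w^\Lambda$. The class $\mathcal B$ is invariant under dilations. So Lemmas 2 and 3 and the closure property give the same conclusion.

### Step 2. The vector $\mathbf F=(F_I)_{|I|=m}$ is holomorphic and nowhere zero in $|\arg z|<2\pi$

Here $1\le m\le r$. Since $T$ is invertible, we may assume that it is the identity. Up to a constant factor,

$$\mathbf F=(1-\lambda)^{-\gamma}\bigwedge_{k=1}^m\mathbf w(ze^{\mathrm i\psi_k}),\qquad\lambda=(-1)^{m-1}z.$$

The factors of the wedge product are independent solutions of the system of §2.1, in the variable $\lambda$. For $q<r$ this proves the claim.

For $q=r$, the singular points in the sector are $z=1$ when $m$ is odd, and $z=e^{\pm\mathrm i\pi}$ when $m$ is even. The vector $\mathbf F$ is holomorphic and nonzero on the sector slit radially outward from these points. It suffices to extend it holomorphically, with a nonzero value, to a neighbourhood of each singular point. The continuations from the two sides of each slit then agree by the identity theorem.

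At each singular point, one of the numbers $ze^{\mathrm i\psi_k}$ has argument exactly $0$. By (10), near that point and for $|z|<1$,

$$\mathbf F=\text{const}\cdot\mathbf h(\lambda)\wedge\mathbf y_2\wedge\dots\wedge\mathbf y_m,$$

where the $\mathbf y_l$ are the other branches.

Let $G(\lambda)$ be the matrix with columns $\mathbf h,\mathbf e_1,\dots,\mathbf e_{r-1}$, where $\mathbf e_0,\dots,\mathbf e_{r-1}$ is the standard basis. It is holomorphic and invertible near $\lambda=1$. Substitute $\mathbf y=G\eta$ in (8). The transformed system has two properties:

- Its residue has image in the span of $\mathbf e_0$, because the original residue has image in the span of $\mathbf h(1)$.
- The equations for $\eta_1,\dots,\eta_{r-1}$ do not involve $\eta_0$, because $(1-\lambda)^\gamma\mathbf e_0$ is a solution.

So $(\eta_1,\dots,\eta_{r-1})$ satisfies a closed system that is holomorphic at $\lambda=1$. The wedge product depends only on these components of $G^{-1}\mathbf y_2,\dots,G^{-1}\mathbf y_m$. They are independent solutions of the closed system, so they are holomorphic and remain independent at $\lambda=1$. This proves the claim.

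### Step 3. Positivity and the boundary rays

By Step 1, $F_{Ki}$ and $F_{Kj}$ have the same zeros in $|\arg z|<\pi$. Any two $m$-sets are connected by single exchanges, so all $F_I$ with $|I|=m$ have the same zeros there. By Step 2, they have none.

For $z=x\in(0,L)$, complex conjugation reverses the columns of $D_I$. Hence $F_I$ is real on $(0,\infty)$, and $F_I(te^{-\mathrm i\pi})=\overline{F_I(te^{\mathrm i\pi})}$.

Apply the Desnanot–Jacobi identity to the rows $i,j$ and the first and last columns of $D_{Kij}$. For $0<t<L$ it gives

$$D_K(t)D_{Kij}(t)=D_{Ki}(te^{-\mathrm i\pi})D_{Kj}(te^{\mathrm i\pi})-D_{Ki}(te^{\mathrm i\pi})D_{Kj}(te^{-\mathrm i\pi}).$$

On passing to the $F_I$, the powers of $1\pm t$ cancel and one factor $2\mathrm i$ remains. Thus

$$F_K(t)\,F_{Kij}(t)=\operatorname{Im}\Big(\overline{F_{Ki}(te^{\mathrm i\pi})}\;F_{Kj}(te^{\mathrm i\pi})\Big). \tag{13}$$

By Step 2 and real analyticity, (13) holds for all $t>0$.

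The left side of (13) never vanishes. So $F_{Ki}$ and $F_{Kj}$ have no zeros on the rays $\arg z=\pm\pi$. This covers all $I$ with $1\le|I|<r$, and Step 2 covers $|I|=r$.

The right side of (13) is nonnegative by Step 1. So $F_{Kij}$ has the same sign as $F_K$ on $(0,\infty)$. The sign is positive for sets of size $0$ and $1$, hence for all sets. ∎

## 7. Proofs of Theorem A and Corollary D

### Proof of Theorem A

Put $u_j=v_{r-j}$. For $1\le m\le j\le r$ define

$$R_{m,j}=F_{J_{m-1}\cup\{r-j\}}\big/\tau_m .$$

Then $R_{m,m}=1$ and $R_{1,j}=u_j/u_1$.

Let $j>m$. By Theorem C, $1/R_{m,j}\in\mathcal B$, the function $R_{m,j}$ continues analytically across $\arg z=\pi$, and the densities (3) are positive. Identity (13) with $K=J_{m-1}$ gives

$$-\frac1\pi\operatorname{Im}R_{m,j}(te^{\mathrm i\pi})=\rho_{m+1}(t)\,R_{m+1,j}(t).$$

By (5) and Stieltjes inversion,

$$R_{m,j}(x)=C_{m,j}+\frac{\nu_{m,j}}x+\int_0^\infty\frac{\rho_{m+1}(t)R_{m+1,j}(t)}{x+t}\,dt, \tag{14}$$

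where $C_{m,j}=\lim_{x\to\infty}R_{m,j}(x)\ge0$ and $\nu_{m,j}=\lim_{x\to0^+}xR_{m,j}(x)$.

**There is no mass at the origin.** In case (b), the Cauchy–Binet formula writes each $F_I$ as a nonnegative combination of the corresponding functions for $\mathbf w$. Those functions are positive on $(0,\infty)$ by Theorem C. For $I=J_m$, every coefficient in the combination is positive. So $R_{m,j}$ is bounded on $(0,\infty)$, and $\nu_{m,j}=0$.

In case (a), put $n=r-m$ and $K=\{n+1,\dots,r-1\}$. For $0\le i<n$, the ratio $F_{Ki}/F_{K0}$ lies in $\mathcal B$, so it is bounded as $x\to0^+$. Since $w_r=zw_0$, we also have $xD_{K0}=\pm D_{\{n+1,\dots,r\}}$. Hence, near $0$,

$$xR_{m,j}(x)\le C\left|\frac{D_{\{n+1,\dots,r\}}(x)}{D_{\{n,\dots,r-1\}}(x)}\right|.$$

By Lemma 1, it suffices to show that $e(n+1,m)>e(n,m)$. The number $e(n,m)$ is the least sum of $m$ entries of the list

$$a_{n+1},\dots,a_r,\ a_1+1,\dots,a_n+1 .$$

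By hypothesis, the last $n$ entries exceed $a_{n+1}$. A choice of $m$ entries that omits the first must use one of these, and so is not minimal. Thus every minimal choice uses the first entry. The list for $e(n+1,m)$ is obtained by increasing that entry by $1$, so the minimum strictly increases.

**Iteration.** Let $\Sigma_1=1$, and let $\Sigma_j(x)$ be the integral in (2) with the densities (3). All terms in (14) are nonnegative, so Tonelli's theorem allows us to iterate it. We obtain

$$\frac{u_j}{u_1}=\Sigma_j+\sum_{l<j}C_{l,j}\,\Sigma_l .$$

In particular, all $\Sigma_j$ are finite. Inverting this unitriangular relation proves the Nikishin property up to constants.

**The case $q=0$.** Barnes' asymptotic formula [15, §5.7] states that, for $|\arg z|\le r\pi$ and $z\to\infty$,

$$w_n(z)\sim\frac{(2\pi)^{(r-1)/2}}{\sqrt r}\,z^{\vartheta+n/r}e^{-rz^{1/r}},\qquad \vartheta=\frac1r\Big(\sum_{i=1}^ra_i-\frac{r-1}2\Big).$$

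When $T$ is the identity, it follows that as $x\to\infty$,

$$D_I(x)\sim\det\big[e^{\mathrm in\psi_k/r}\big]_{n\in I,\,k}\ \prod_{n\in I}x^{n/r}\ \prod_{k=1}^mw_0(xe^{\mathrm i\psi_k}).$$

The determinant here is nonzero. Up to nonzero row factors, it is a Vandermonde determinant in the distinct numbers $e^{2\pi\mathrm in/r}$, $n\in I$. Hence $R_{m,j}(x)=O(x^{(m-j)/r})$, and every $C_{m,j}$ vanishes. ∎

### Proof of Corollary D

The parameters $(a_i,b_{i+1})_{i\in\mathbb Z}$ satisfy (H). Let $\mathbf w^{(1)}$ be their system of weights. For $0\le l<k\le r$ put

$$M_{k,l}(s)=\hat w_0(s)\,\frac{\prod_{i=1}^l(s+a_i)}{\prod_{i=k-l}^k(s+b_i)}.$$

Then $M_{k,0}=\hat W_k$ and $M_{k,k-1}=\hat w^{(1)}_{k-1}$. For $l\le k-2$,

$$M_{k,l}:M_{k-1,l}:M_{k,l+1}=(s+b_{k-l-1}):(s+b_k):(s+a_{l+1}).$$

Since $a_{l+1}<b_{k-l-1}<b_k$, the function $M_{k,l}$ is a combination of $M_{k-1,l}$ and $M_{k,l+1}$ with positive constant coefficients. This remains true when $b_k=\infty$.

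Hence $(W_1,\dots,W_r)^{\mathsf T}=T\mathbf w^{(1)}$, where $T$ is the path matrix of a planar network with positive edge weights. The edges go from $(k,l)$ to $(k-1,l)$ and $(k,l+1)$. The sources are the vertices $(k,0)$ and the sinks are the vertices $(j,j-1)$.

By Lindström's lemma [5], $T$ is totally nonnegative, and a minor is positive whenever a corresponding family of disjoint paths exists. Take sources $k_1<\dots<k_m$ and sinks $j_1<\dots<j_m$ with $j_i\le k_i$. The paths

$$(k_i,0)\to\dots\to(k_i,j_i-1)\to\dots\to(j_i,j_i-1)$$

are disjoint. The inequalities $j_i\le k_i$ always hold for the last $m$ sources, so $T$ is invertible and satisfies condition (b). With unit edge weights, the same network gives Pascal's matrix, which justifies the remark after Theorem A.

Theorems A and B now apply. ∎

## References

1. A. I. Aptekarev, V. A. Kalyagin, E. B. Saff, *Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials*, Constr. Approx. 30 (2009).
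2. S. Delvaux, A. López García, *High order three-term recursions, Riemann–Hilbert minors and Nikishin systems on star-like sets*, arXiv:1202.4000.
3. P. Dorey, C. Dunning, R. Tateo, *The ODE/IM correspondence*, J. Phys. A 40 (2007).
4. U. Fidalgo Prieto, G. López Lagomasino, *Nikishin systems are perfect*, Constr. Approx. 34 (2011).
5. S. Fomin, A. Zelevinsky, *Total positivity: tests and parametrizations*, Math. Intelligencer 22 (2000).
6. M. E. H. Ismail, *Classical and Quantum Orthogonal Polynomials in One Variable*, Cambridge University Press, 2005 (Chapter 23 by W. Van Assche).
7. D. Karp, J. L. López, *Representations of hypergeometric functions for arbitrary parameter values and their use*, J. Approx. Theory 218 (2017).
8. A. Khovanskii, S. Yakovenko, *Generalized Rolle theorem in $\mathbb R^n$ and $\mathbb C$*, J. Dynam. Control Systems 2 (1996).
9. C. Krattenthaler, *Advanced determinant calculus*, Sém. Lothar. Combin. 42 (1999).
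10. A. B. J. Kuijlaars, L. Zhang, *Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits*, Comm. Math. Phys. 332 (2014).
11. T. Lam, P. Pylyavskyy, *Total positivity in loop groups I: whirls and curls*, arXiv:0812.0840.
12. H. Lima, *Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series*, arXiv:2208.03539.
13. H. Lima, A. Loureiro, *Multiple orthogonal polynomials associated with confluent hypergeometric functions*, arXiv:2001.06820.
14. H. Lima, A. Loureiro, *Multiple orthogonal polynomials with respect to Gauss' hypergeometric function*, arXiv:2012.13913.
15. Y. L. Luke, *The Special Functions and Their Approximations*, Vol. I, Academic Press, 1969.
16. M. Mañas, *Hypergeometric mixed-type multiple orthogonal polynomials*, arXiv:2609.26110.
17. R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., de Gruyter, 2012.
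18. A. D. Sokal, *Multiple orthogonal polynomials, $d$-orthogonal polynomials, production matrices, and branched continued fractions*, Trans. Amer. Math. Soc. Ser. B 11 (2024).
19. W. Van Assche, S. B. Yakubovich, *Multiple orthogonal polynomials associated with Macdonald functions*, Integral Transforms Spec. Funct. 9 (2000).
20. T. Wolfs, *Applications of multiple orthogonal polynomials with hypergeometric moment generating functions*, arXiv:2401.08312.
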